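\documentclass[11pt]{article}

\usepackage{amssymb,amsmath}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\La{\Lambda}
\def\ep{\varepsilon}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\H{{\mathcal H}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}

\newenvironment{proof}{\medskip\par\noindent{\bf Proof\ }}{\hfill$\square$\par\medskip}
\newenvironment{remark}{\medskip\par\refstepcounter{proposition}\noindent{\bf Remark~\theproposition\ }}{\hfill$\square$\par\medskip}

\begin{document}

\title{The Euler Characteristic Heuristic for Discretely Sampled Gaussian Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
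\maketitle

\begin{abstract}
Let $X$ be a smooth, unit-variance Gaussian random field observed on a rectangular grid $S$. Replace each site where $X\ge u$ by a closed cube whose side is $m$ times the mesh. We prove that, for a fixed $m$, the expected Euler characteristic of the union of these cubes approximates $\P\{\max_S X\ge u\}$ with a super-exponentially small error, uniformly over all grids and all mesh sizes. The expected number of local maxima over a fixed neighbourhood is an upper bound of the same accuracy. For isotropic fields with decreasing covariance, the error exponent approaches that of the continuous theory as $m$ grows, and it cannot be improved. If the second spectral moment matrix is diagonal, $m=1$ already gives super-exponential accuracy, and the formula involves only Gaussian probabilities of dimension at most $2^N$. In contrast, the classical lattice Euler characteristic and the classical discrete local maxima bound have relative errors of at least polynomial size.
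\end{abstract}

\section{Introduction}
Let $X=\{X(t):t\in T\}$ be a smooth Gaussian random field of unit variance on a rectangle $T\subset\R^N$. Tests based on the maximum of $X$ are commonly calibrated by the expected Euler characteristic of the set $\{X\ge u\}$. The justification is the theorem of Taylor et al. (2005): for centered fields, this expectation differs from $\P\{\sup_TX\ge u\}$ by a quantity that is \emph{super-exponentially small}, meaning $O(e^{-\rho^2u^2/2})$ for some $\rho>1$. Accounts of this theory and of related methods are given in Piterbarg (1996), Adler and Taylor (2007) and Aza\"is and Wschebor (2009).

An image, however, is recorded on a grid $S$ of some mesh $\delta$, and the probability needed is $\P\{\max_SX\ge u\}$. A peak of height $u$ stays above $u$ over a distance of order $1/u$. The continuous formula is therefore accurate only when $\delta u$ is small, and Bonferroni's bound only when $\delta u$ is large. Piterbarg (2004) treats the corresponding regimes to leading order for processes. In between, both formulae are off by a constant factor, and the resulting conservativeness in brain imaging was documented by Nichols and Hayasaka (2003).

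Several remedies exist. The Euler characteristic can be computed on the grid from the vertices, edges and faces above the level [Adler (1981)]. Worsley (2005) and Taylor et al. (2007) bounded the probability by the expected number of sites that exceed both $u$ and their $2N$ axis neighbours. Lin et al. (2025) studied peak heights for the full neighbourhood of $3^N-1$ sites by simulation, and Telschow and Davenport (2023) proposed returning to a continuous field by resampling. The inclusion--exclusion identities of Naiman and Wynn (1992) are exact, but in general they involve marginals whose dimension grows with the grid. To our knowledge, the following question has not been answered for $N\ge2$: \emph{is there a formula, built from marginals of bounded dimension, that is super-exponentially accurate at every resolution?}

We answer it affirmatively. Theorem \ref{Thm:main} shows that two local functionals have this property: the Euler characteristic of the union of cubes of side $m\delta$ around the exceedances, and the number of local maxima within $r$ sites. The integers $m$ and $r$, and the constant in the error bound, depend on neither $u$ nor the grid. The field may be non-stationary and non-centered, and its Hessian may be degenerate. When the covariance matrix of the gradient is close enough to diagonal, one may take $m=r=1$. Theorem \ref{Thm:mask} treats polyhedral masks.

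For stationary fields we give a closed form in Theorem \ref{Thm:formula}. For isotropic fields with decreasing covariance, Theorem \ref{Thm:sharp} identifies the optimal error exponent, which is the one found by Taylor et al. (2005) in the continuum. The choice of functional matters. By Proposition \ref{Prop:classical}, neither the classical lattice Euler characteristic nor the count of axis local maxima is super-exponentially accurate, even for isotropic fields in the plane.

\section{Excursion Probability}

\subsection{Gaussian Random Fields on Rectangular Grids}
Throughout, $T\subset\R^N$ is a compact rectangle with nonempty interior. The Gaussian field $X$ has unit variance and covariance $C(s,t)$, and $Z=X-\E X$. Subscripts on functions denote partial derivatives, and $\La(t)=(\la_{ij}(t))$ is the covariance matrix of $\nabla X(t)$. We write $\phi$ and $\Psi$ for the standard normal density and tail. Conditions ({\bf H}1) and ({\bf H}2) below are assumed in all results. Condition ({\bf H}3) is used only where stated.

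\begin{itemize}
\item[({\bf H}1).] $X\in C^2(T)$ almost surely.
\item[({\bf H}2).] $\La(t)$ is positive definite for all $t\in T$, and $C(s,t)<1$ for $s\ne t$.
\item[({\bf H}3).] $\la_{jj}(t)>2\sum_{k\ne j}|\la_{jk}(t)|$ for all $j$ and all $t\in T$.
\end{itemize}

A \emph{grid} of mesh $\delta$ is a nonempty set $S=Q\cap(x_0+\delta\Z^N)$, where $Q\subset T$ is a possibly degenerate rectangle. Voxels with a fixed aspect ratio reduce to this case by rescaling the axes. For lattice sites put $d(s,t)=\|s-t\|_\infty/\delta$. Let $A_u=\{t\in S:X(t)\ge u\}$. For integers $m,r\ge1$ define
\begin{equation*}
\begin{split}
I&=\one\{A_u\ne\emptyset\},\qquad \chi_m=\chi\big(A_u+[-m\delta/2,m\delta/2]^N\big),\\
M_r&=\#\{t\in A_u: X(t)\ge X(s)\text{ for all }s\in S\text{ with }d(s,t)\le r\},
\end{split}
\end{equation*}
where $\chi$ is the Euler characteristic. Thus $\chi_1$ is the Euler characteristic of the union of the closed voxels above $u$. Always $M_r\ge I$. We use the same notation when $X$ is replaced by a deterministic function $f$ that is injective on $S$. By ({\bf H}2), $X$ is almost surely injective on $S$.

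A \emph{window} is a product $W=W_1\times\cdots\times W_N$ in the full lattice, in which each $W_j$ is a run of $m+1$ consecutive coordinates (\emph{long}) or of $m$ consecutive coordinates (\emph{short}). Let $\sgn W=(-1)^k$, where $k$ is the number of short sides. The cubes defining $\chi_m$ are unions of cells of one cubical complex. The sites whose cubes contain a given open cell form a window, whose short sides are the directions spanned by the cell. This is a bijection between cells and windows, so
\begin{equation}\label{Eq:windows}
\chi_m=\sum_W\sgn W\cdot\one\{W\cap A_u\ne\emptyset\}.
\end{equation}
Call the site where $X$ is largest the \emph{top} of a set of sites. A window meets $A_u$ exactly when the top of $W\cap S$ is in $A_u$. This gives an index formula in the manner of Banchoff (1967):
\begin{equation}\label{Eq:index}
\chi_m=\sum_{t\in A_u}\ind(t),\qquad \ind(t)=\sum_{W\ni t}\sgn W\cdot\one\{t\text{ is the top of }W\cap S\}.
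\end{equation}
Note that $|\ind(t)|\le(2m+1)^N$.

Let $\|f\|=\sup_T(|f|+|\nabla f|+\|\nabla^2f\|_{\rm op})$. Let $\H$ be the reproducing kernel Hilbert space of $C$, and put $C_t=C(t,\cdot)$. We use standard facts on Gaussian measures on the separable Banach space $C^2(T)$ [Bogachev (1998)]. The unit ball of $\H$ is compact in $C^2(T)$, so $\|h\|\le K_0\|h\|_\H$. The map $t\mapsto C_t$ is $C^2$ into $\H$. By ({\bf H}2) and compactness, there is $c_0>0$ with
\begin{equation}\label{Eq:c0}
1-C(s,t)=\tfrac12\|C_s-C_t\|_\H^2\ge c_0|s-t|^2,\qquad s,t\in T.
\end{equation}
Fix $L$ with $\P\{\|X\|\le L\}\ge1/2$, and set
$$
D(f)=\min\{\|h\|_\H:h\in\H,\ \|f-h\|\le L\},\qquad\min\emptyset=\infty.
$$
Then $\|f\|\le L+K_0D(f)$, and $D(f+h)\le D(f)+\|h\|_\H$ for $h\in\H$. The Gaussian isoperimetric inequality [Borell (1975)] gives
\begin{equation}\label{Eq:Borell}
\P\{D(X)>a\}\le\Psi(a),\qquad a\ge0.
\end{equation}
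Our error exponent is the least cost of a valley between two high points:
\begin{equation}\label{Eq:rho}
\rho_*=\inf\Big\{\|h\|_\H:\ \min\{h(s),h(t)\}\ge\max\big\{1,h\big(\tfrac{s+t}2\big)\big\}\text{ for some }s\ne t\text{ in }T\Big\}.
\end{equation}

The proof has two steps. Lemmas \ref{Lem:peak}--\ref{Lem:voxel} show that $\chi_m=M_r=I$ on every grid, provided $D(X)\le\rho u$ for a suitable $\rho>1$. Lemma \ref{Lem:count} then bounds the contribution of the complementary event, uniformly as $\delta\to0$. Below, $K,K_1,K_2,\ldots$ denote constants that depend on neither $u$ nor $S$.

\begin{lemma}\label{Lem:peak}
For every $\eta>0$ there are $\rho>1$ and $u_0$ with the following property. Suppose $u\ge u_0$, $D(f)\le\rho u$ and $f(t)\ge u$, and let $\ell=\diam\{f\ge u\}$. Then
$$
|u^{-1}f_{ij}(x)+\la_{ij}(t)|\le\eta\quad\text{for all }i,j\text{ and all }x\in T\text{ with }|x-t|\le(1+\sqrt N)\ell.
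$$
Moreover, $\rho_*>1$.
\end{lemma}
\begin{proof}
Take $\rho^2=1+\ep^2$ and $u_0=2L/\ep^2$. Write $f=h+g$ with $\|h\|_\H\le\rho u$ and $\|g\|\le L$. If $f(y)\ge u$, then
$$
\|h/u-C_y\|_\H^2\le\rho^2-2(1-L/u)+1\le2\ep^2.
$$
By \eqref{Eq:c0}, $\ell\le2\ep/\sqrt{c_0}$. Also $\|f/u-C_t\|\le\sqrt2K_0\ep+\ep^2/2$. The Hessian $\nabla^2C_t(x)$ is jointly continuous in $(t,x)$ and equals $-\La(t)$ at $x=t$. The first claim follows by taking $\ep$ small.

Now choose $\eta$ so small that a symmetric matrix whose entries are within $\eta$ of those of some $-\La(t)$ is negative definite. Let $\|h\|_\H\le\rho$ and $h(s),h(t)\ge1$ with $s\neq t$. Applying the first claim to $u_0h$ shows that $h$ is strictly concave on $[s,t]$. Hence $h$ is not admissible in \eqref{Eq:rho}, and $\rho_*\ge\rho$.
\end{proof}

\begin{lemma}\label{Lem:midpoint}
For every $\rho\in(1,\rho_*)$ there are $c,\kappa,u_0>0$ with the following property. If $u\ge u_0$ and $D(f)\le\rho u$, then $\|f\|\le\kappa u$ and
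\begin{equation}\label{Eq:midpoint}
f\big(\tfrac{s+t}2\big)>\min\{f(s),f(t)\}+cu|s-t|^2\quad\text{whenever }s\ne t\text{ and }f(s),f(t)\ge u.
\end{equation}
\end{lemma}
\begin{proof}
The bound on $\|f\|$ is immediate. Write $f=h+g$ as before and put $x=(s+t)/2$. The covariance matrix of $(X(x),\nabla X(x))$ is ${\rm diag}(1,\La(x))$, which is uniformly nondegenerate. So there is $k\in\H$ with
$$
k(x)=g(x),\qquad\nabla k(x)=\nabla g(x),\qquad\|k\|_\H\le K_1.
$$
By Taylor's formula, $|g(y)-k(y)|\le K_2|s-t|^2$ for $y\in\{s,t\}$.

Fix $\theta\in(0,1)$ with $(\rho+\theta)/(1-\theta)<\rho_*$, and set $\tilde h=h+k-\theta uC_x$. Then $\tilde h(x)=f(x)-\theta u$. By \eqref{Eq:c0}, for $y\in\{s,t\}$ and large $u$,
$$
\tilde h(y)\ge f(y)-\theta u+\big(\tfrac14\theta c_0u-K_2\big)|s-t|^2\ge f(y)-\theta u+cu|s-t|^2,
$$
where $c=\theta c_0/8$. In particular $\tilde h(s),\tilde h(t)\ge(1-\theta)u$. For large $u$ we also have
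$$
\|\tilde h\|_\H\le(\rho+\theta)u+K_1<\rho_*(1-\theta)u.
$$
The definition of $\rho_*$ now forces $\tilde h(x)>\min\{\tilde h(s),\tilde h(t)\}$, which gives \eqref{Eq:midpoint}.
\end{proof}

We pass to the lattice by rounding midpoints, a device from discrete convex analysis [Favati and Tardella (1990), Moriguchi et al. (2020)]. Say that a set of sites $S\subset T$ has \emph{rounding constant} $R\ge1$ if, for all $s,t\in S$, there are $a,b\in S$ in the rectangle spanned by $s$ and $t$ such that
$$
a+b=s+t,\qquad d(a,b)\le R.
$$
A grid has rounding constant $1$: round each coordinate of the midpoint down for $a$ and up for $b$.

\begin{lemma}\label{Lem:local}
Let $S$ have rounding constant $R$. Let $f$ be injective on $S$ and satisfy $\|f\|\le\kappa u$ and \eqref{Eq:midpoint}. Let $r_0$ be an integer with $r_0\ge R\max\{1,\sqrt{\kappa N/(8c)}\}$. Then $\chi_m=M_r=I$ for all $m\ge2r_0$ and $r\ge r_0$.
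\end{lemma}
\begin{proof}
Let $t\in A_u$ and $s\in S$ satisfy $f(s)>f(t)$ and $d(s,t)>r_0$. Take $a,b$ as in the definition. Then
$$
\frac{f(a)+f(b)}2\ge f\big(\tfrac{s+t}2\big)-\frac{\kappa u}8|a-b|^2>f(t)+u\delta^2\Big(cr_0^2-\frac{\kappa NR^2}8\Big)\ge f(t).
$$
So one of $a,b$ is higher than $t$. Its distance from $t$ is at most $(d(s,t)+R)/2<d(s,t)$. Repeating the step, we reach a site of $S$ that is higher than $t$, lies in the rectangle spanned by $s$ and $t$, and belongs to the lattice block $B=\{z:d(z,t)\le r_0\}$.

This has two consequences for $t\in A_u$. First, $t$ is the top of $B\cap S$ only if it is the top of $S$. Hence $M_r=I$. Second, for a window $W\ni t$, the site $t$ is the top of $W\cap S$ if and only if it is the top of $W\cap B\cap S$. So the indicator in \eqref{Eq:index} depends on $W$ only through $W\cap B$.

Work in lattice units with $t=0$, and consider one coordinate. The long runs containing $0$ are $P_i=[-i,m-i]$ for $0\le i\le m$. The short runs are $Q_i=[-i,m-1-i]$ for $0\le i\le m-1$. Since $m\ge2r_0$, the runs $P_i$ and $Q_i$ have the same intersection with $[-r_0,r_0]$ for $i<r_0$. So do $P_i$ and $Q_{i-1}$ for $i>r_0$. These pairs cancel in \eqref{Eq:index}, and the only run left is $P_{r_0}\supset[-r_0,r_0]$. Doing this in each coordinate gives
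$$
\ind(t)=\one\{t\text{ is the top of }B\cap S\}=\one\{t\text{ is the top of }S\}.
$$
Hence $\chi_m=I$.
\end{proof}

\begin{lemma}\label{Lem:voxel}
Assume $({\bf H}3)$. There are $\rho>1$ and $u_0$ such that $\chi_1=M_1=I$ whenever $S$ is a grid, $f$ is injective on $S$, $u\ge u_0$ and $D(f)\le\rho u$.
\end{lemma}
\begin{proof}
Let $\gamma=\min_{t,j}\big(\la_{jj}(t)-2\sum_{k\ne j}|\la_{jk}(t)|\big)>0$, and apply Lemma \ref{Lem:peak} with $\eta=\gamma/(2N)$. The claim is trivial if $|A_u|\le1$. Otherwise $\delta\le\ell$. Fix $t_0\in A_u$ and write $\la_{jk}=\la_{jk}(t_0)$. The estimate of Lemma \ref{Lem:peak} then holds on a convex set containing every site of $S$ within $d$-distance $1$ of $A_u$.

Fix $t\in A_u$ and a coordinate $j$. We claim that there is a sign $\ep_j$ such that
\begin{equation}\label{Eq:down}
f(z)<f(z+\ep_j\delta e_j)\quad\text{for all }z\in S\text{ with }d(z,t)\le1\text{ and }z_j=t_j-\ep_j\delta.
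\end{equation}
If one of $t\pm\delta e_j$ is outside $S$, the claim is vacuous for a suitable sign. Otherwise the second difference of $f$ at $t$ in direction $j$ is at most $-u\delta^2(\la_{jj}-\eta)$. So for one of the signs,
$$
f(t)-f(t-\ep_j\delta e_j)\ge\tfrac12u\delta^2(\la_{jj}-\eta).
$$
Moving the other coordinates by at most $\delta$ changes the left side by at most $u\delta^2\sum_{k\ne j}(|\la_{jk}|+\eta)$. This is smaller than the right side, because $\gamma>(2N-1)\eta$. This proves \eqref{Eq:down}.

By \eqref{Eq:down}, the choices $W_j=\{t_j\}$ and $W_j=\{t_j-\ep_j\delta,t_j\}$ give the same indicator in \eqref{Eq:index}, with opposite signs. After cancelling in each coordinate, only the window $\prod_j\{t_j,t_j+\ep_j\delta\}$ remains. By \eqref{Eq:down} again, $t$ is the top of its intersection with $S$ if and only if $t$ is counted by $M_1$. Thus $\chi_1=M_1$.

Suppose finally that $M_1$ counts two sites $s\neq t$. Then $k=d(s,t)\ge2$. Let $v_j$ be the sign of $s_j-t_j$ if $|s_j-t_j|=k\delta$, and let $v_j=0$ otherwise. Put $w=(s-t)/\delta-v$. Then $\|w\|_\infty=k-1$, and $v_jw_j=k-1$ whenever $v_j\ne0$. On our convex set, $-\nabla^2f$ is strictly diagonally dominant with positive diagonal, so $v^T\nabla^2f\,w<0$ there. Integrating over the parallelogram with vertices $t$, $t+\delta v$, $s$ and $s-\delta v$ gives
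$$
f(t+\delta v)+f(s-\delta v)>f(t)+f(s).
$$
But $t+\delta v$ and $s-\delta v$ are sites of $S$ adjacent to $t$ and $s$ respectively, a contradiction. Hence $M_1=I$.
\end{proof}

It remains to control the exceptional event. The trivial bound by the number of sites is not uniform in $\delta$, so we count only sites that are nearly critical.

\begin{lemma}\label{Lem:count}
Let $m,r\ge1$ and $1<\rho<\rho_1$. There is $K$ such that, for all grids and all $u\ge1$,
$$
\E\big\{(|\chi_m|+M_r)\one\{D(X)>\rho_1u\}\big\}\le Ke^{-\rho^2u^2/2}.
$$
\end{lemma}
\begin{proof}
Call $t\in A_u$ \emph{active} if $\ind(t)\ne0$ or $t$ is counted by $M_r$. Then $|\chi_m|+M_r$ is at most $(2m+1)^N+1$ times the number of active sites. Let $J(t)=\{j:t\pm\delta e_j\in S\}$. We claim that an active site satisfies
\begin{equation}\label{Eq:critical}
|X_j(t)|\le\sqrt N\,m\delta\|X\|,\qquad j\in J(t).
\end{equation}
If this fails for some $j$, then $X_j$ has constant sign, say positive, on the convex hull of $\{s\in S:d(s,t)\le m\}$. The site $t+\delta e_j$ is higher than $t$, so $t$ is not counted by $M_r$. For the same reason, $t$ can be the top of $W\cap S$ only if $W_j$ ends at $t_j$. One long run and one short run end there. With the other sides fixed, they give the same indicator in \eqref{Eq:index}, since each additional site $z\in S$ is lower than $z+\delta e_j$. Hence $\ind(t)=0$, and \eqref{Eq:critical} follows.

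Fix $t$ and write $J=J(t)$. Let $\xi\in\R^J$ be the standard normal vector obtained by whitening $(Z_j(t))_{j\in J}$. Gaussian regression gives $X=Y+\sum_{j\in J}\xi_jh^{(j)}$, where the $h^{(j)}$ are orthonormal in $\H$ and $Y$ is independent of $\xi$. Thus $D(X)\le D(Y)+|\xi|$ and $D(Y)\le D(X)+|\xi|$. By independence and \eqref{Eq:Borell}, for every real $a$,
\begin{equation}\label{Eq:tailY}
\P\{D(Y)>a\}\le\frac{\P\{D(X)>a-1\}}{\P\{|\xi|\le1\}}\le K_1\Psi(a-1).
\end{equation}

For integers $k\ge0$ let $E_k=\{k<D(X)\le k+1\}$. On $E_k$, the inequalities \eqref{Eq:critical} confine $\xi$ to a deterministic ball of radius $K_2\delta(k+1)$, whose center has norm at most $K_2$. Choose $\theta\in(0,1)$ with $(1-\theta)\rho_1>\rho$, and suppose first that $\delta\le\theta/K_2$. If $t$ is active and $E_k$ occurs, then $|\xi|\le K_2+\theta(k+1)$, and so $D(Y)>(1-\theta)k-K_2-1$. Independence and \eqref{Eq:tailY} give
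$$
\P\{t\text{ is active},\ E_k\}\le K_3\big(\delta(k+1)\big)^{|J|}\,\Psi\big((1-\theta)k-K_2-2\big).
$$
At most $2^N(\diam T/\delta)^{|J|}$ sites have $J(t)=J$, so the powers of $\delta$ cancel when we sum over $t$. The expectation in the lemma is therefore at most
$$
K_4\sum_{k>\rho_1u-1}(k+1)^N\,\Psi\big((1-\theta)k-K_2-2\big)\le Ke^{-\rho^2u^2/2}.
$$
If $\delta>\theta/K_2$, the number of sites is bounded, and \eqref{Eq:Borell} suffices.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{Thm:main}
Let $X$ satisfy $({\bf H}1)$ and $({\bf H}2)$. Then $\rho_*>1$, and the following hold.
\begin{itemize}
\item[{\rm(i)}] For every $\rho\in(1,\rho_*)$ there is $r_0$ with the following property. For all $m\ge2r_0$ and $r\ge r_0$ there are $K$ and $u_0$ such that
\begin{equation}\label{Eq:main}
\E|\chi_m-I|+\E|M_r-I|\le Ke^{-\rho^2u^2/2}
\end{equation}
for all $u\ge u_0$ and all grids $S$, of any mesh.
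\item[{\rm(ii)}] If $({\bf H}3)$ holds, then \eqref{Eq:main} holds with $m=r=1$ for some $\rho>1$.
\end{itemize}
In both cases there is $\alpha>0$ such that, uniformly in $S$ as $u\to\infty$,
$$
\P\Big\{\max_SX\ge u\Big\}=\E\{\chi_m\}\big(1+O(e^{-\alpha u^2})\big)=\E\{M_r\}\big(1+O(e^{-\alpha u^2})\big).
$$
Moreover, $\P\{\max_SX\ge u\}\le\E\{M_r\}$ for every $u$.
\end{theorem}
\begin{proof}
For (i), fix $\rho_1\in(\rho,\rho_*)$. By Lemmas \ref{Lem:midpoint} and \ref{Lem:local}, there is $r_0$ such that $\chi_m=M_r=I$ almost surely on $\{D(X)\le\rho_1u\}$, for large $u$. On the complement, use $I\le M_r$ and Lemma \ref{Lem:count}. For (ii), take $\rho_1>1$ from Lemma \ref{Lem:voxel} and any $\rho\in(1,\rho_1)$. The relative form follows from the bound $\P\{\max_SX\ge u\}\ge\Psi(u+\sup_T|\E X|)$.
\end{proof}

\subsection{Gaussian Random Fields on Other Masks}
Lemma \ref{Lem:local} uses only the rounding property of $S$. It therefore applies to the lattice points of any convex polytope with rational facet normals. The decomposition in the next proof is the one behind the test sets of Graver (1975).

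\begin{theorem}\label{Thm:mask}
Let $G$ be an integer matrix with $N$ columns, and let $\rho\in(1,\rho_*)$. There is $r_0$ such that, for all $m\ge2r_0$ and $r\ge r_0$ and all large $u$,
$$
\E|\chi_m-I|+\E|M_r-I|\le K|S|\,e^{-\rho^2u^2/2}
$$
for every nonempty set $S=\{t\in T\cap\delta\Z^N:Gt\le\beta\}$. The constant $K$ and the lower bound on $u$ depend on neither $\delta$ nor $\beta$. In particular, the error is super-exponentially small if $\log(1/\delta)=o(u^2)$.
\end{theorem}
\begin{proof}
Append the rows of the identity matrix to $G$. For a sign vector $\sigma$, the monoid $\{z\in\Z^N:\sigma_i(Gz)_i\ge0\text{ for all }i\}$ is finitely generated, by Gordan's lemma. Given $s,t\in S$, write $(s-t)/\delta=\sum_in_ig_i$, where the $n_i$ are nonnegative integers and the $g_i$ generate one such monoid. Put
$$
a=t+\delta\sum_i\lfloor n_i/2\rfloor g_i,\qquad b=t+\delta\sum_i\lceil n_i/2\rceil g_i.
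$$
Each entry of $Ga$ and of $Gb$ lies between the corresponding entries of $Gt$ and $Gs$. So $a$ and $b$ lie in $S$ and in the rectangle spanned by $s$ and $t$. Also $a+b=s+t$ and $d(a,b)\le\sum_i\|g_i\|_\infty$. Hence $S$ has a rounding constant depending only on $G$. Apply Lemmas \ref{Lem:midpoint} and \ref{Lem:local} on $\{D(X)\le\rho u\}$. On the complement, use \eqref{Eq:Borell} and $|\chi_m|+M_r\le((2m+1)^N+1)|S|$.
\end{proof}

We make no claim for curved or non-convex masks, whose rounding constants need not be bounded as $\delta\to0$.

\section{The Expected Euler Characteristic}
By \eqref{Eq:windows}, $\E\{\chi_m\}$ is a signed sum of Gaussian probabilities of dimension at most $(m+1)^N$. We now evaluate this sum and the exponent $\rho_*$ under invariance assumptions.

\subsection{Stationary Gaussian Fields}
Suppose that $Z$ is the restriction of a stationary $C^2$ field on $\R^N$, and write $C(s,t)=C(s-t)$. Let $q(k_1,\ldots,k_N)$ be the probability that $Z\ge u$ somewhere on a block of $k_1\times\cdots\times k_N$ sites of mesh $\delta$. Let $\Delta_j$ denote the forward difference in $k_j$.

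\begin{theorem}\label{Thm:formula}
Let $X$ be centered and stationary, and let $S$ be a grid of $n_1\times\cdots\times n_N$ sites with all $n_j>m$. Then
\begin{equation}\label{Eq:formula}
\E\{\chi_m\}=\sum_{J\subset\{1,\ldots,N\}}\ \prod_{j\in J}(n_j-m)\cdot\Big(\prod_{j\in J}\Delta_j\Big)q(m,\ldots,m).
\end{equation}
\end{theorem}
\begin{proof}
The terms of \eqref{Eq:windows} depend only on $W\cap S$. In coordinate $j$, a long run that extends beyond one end of the grid cancels against the short run obtained by deleting its outermost point. There remain $n_j-m$ long runs and $n_j-m-1$ short runs, all inside the grid. By stationarity, $\E\{\chi_m\}=\prod_j\big(1+(n_j-m)\Delta_j\big)q(m,\ldots,m)$.
\end{proof}

\begin{remark}
Formula \eqref{Eq:formula} has the shape of the continuous one. The factors $\delta^{|J|}\prod_{j\in J}(n_j-m)$ take the place of the volumes of the faces, and the difference quotients of $q$ take the place of the Euler characteristic densities. For $N=m=1$ it is the bound of Hunter (1976) and Worsley (1982). Extrapolation from two window lengths is also familiar for scan statistics [Naus (1982)].
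\end{remark}

The next result compares $\rho_*$ with the critical variance of Taylor et al. (2005), taken along lines. Define
$$
\sigma^2=\sup_{|v|=1,\ \tau>0}\frac{\Var\big(Z(\tau v)\mid Z(0),\partial_vZ(0)\big)}{(1-C(\tau v))^2}.
$$

\begin{proposition}\label{Prop:critical}
If $Z$ is stationary and $C(t)\to0$ as $|t|\to\infty$, then $\rho_*^2\ge1+\sigma^{-2}$.
\end{proposition}
\begin{proof}
Let $h,s,t$ be as in \eqref{Eq:rho}. Extend $h$, with the same norm, to the reproducing kernel space on $\R^N$. The extension tends to $0$ at infinity, being a uniform limit of combinations of translates of $C$.

The midpoint of $s$ and $t$ divides the line through them, of direction $v$, into two half-lines. On each of these, $h$ attains its maximum at a point other than the midpoint. Label the two points $x$ and $y$ so that $h(y)\ge h(x)\ge1$. Since $\partial_vh(x)=0$, the function $h^\perp=h-h(x)C_x$ is orthogonal to the representers of $Z(x)$ and $\partial_vZ(x)$. By the Cauchy--Schwarz inequality,
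$$
1-C(y-x)\le h^\perp(y)\le\|h^\perp\|_\H\,\sigma\,(1-C(y-x)).
$$
Hence $\|h\|_\H^2=h(x)^2+\|h^\perp\|_\H^2\ge1+\sigma^{-2}$.
\end{proof}

\subsection{Isotropic Gaussian Fields}
Now let $Z$ be isotropic, with $\la_2=\Var Z_1(0)$ and $\la_4=\Var Z_{11}(0)$. Since $\La=\la_2I_N$, condition ({\bf H}3) holds and Theorem \ref{Thm:main}(ii) applies. The next theorem shows that the range of exponents in Theorem \ref{Thm:main}(i) is optimal. The bound on $\sigma^2$ in its proof is due to Aza\"is et al. (2002), and we include the short argument.

\begin{theorem}\label{Thm:sharp}
Let $Z$ be isotropic, with a covariance that decreases to $0$ with the distance. Then
$$
\rho_*^2=1+\frac{\la_2^2}{\la_4-\la_2^2}.
$$
For every $\rho>\rho_*$ and all $m,r\ge1$ there is a grid $S$, consisting of one row, such that for large $u$
$$
\min\big\{\E\{\chi_m\},\E\{M_r\}\big\}-\P\Big\{\max_SX\ge u\Big\}\ge\tfrac12e^{-\rho^2u^2/2}.
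$$
\end{theorem}
\begin{proof}
Rescale so that $\la_2=1$. Put $p(\tau)=C(\tau e_1)$ and $\nu^2=\la_4-1$. Here $\nu>0$, since otherwise $p(\tau)=\cos\tau$. The variables $Z(0)$, $Z_1(0)$ and $Z_{11}(0)+Z(0)$ are orthogonal, with variances $1$, $1$ and $\nu^2$. By Bessel's inequality,
$$
V(\tau):=\Var\big(Z(\tau e_1)\mid Z(0),Z_1(0)\big)=1-p^2-p'^2\ge(p+p'')^2/\nu^2.
$$
Hence $V'=-2p'(p+p'')\le2\nu|p'|\sqrt V$. Since $V(0)=0$ and $p$ decreases, this gives $\sqrt V\le\nu(1-p)$. Thus $\sigma\le\nu$, and $\rho_*^2\ge1+\nu^{-2}$ by Proposition \ref{Prop:critical}.

Let $x$ be an interior point of $T$, and let $k\in\H$ represent $Z_{11}(x)+Z(x)$. For $\beta>\nu^{-2}$, the function $h=C_x+\beta k$ satisfies
$$
h(x)=1,\qquad h_1(x)=0,\qquad h_{11}(x)=\beta\nu^2-1>0,\qquad\|h\|_\H^2=1+\beta^2\nu^2.
$$
So $h(x\pm\tau e_1)>1$ for some small $\tau>0$. Letting $\beta\downarrow\nu^{-2}$ proves the formula for $\rho_*$.

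Given $\rho>\rho_*$, choose $\beta$ with $\|h\|_\H<\rho$. Choose $a<1$ with $ah(x\pm\tau e_1)>1$. Let $S$ be the row of mesh $\tau/n$ from $x-\tau e_1$ to $x+\tau e_1$. Take $n$ so large that $ah<1$ at all sites within $d$-distance $\max\{m,r\}$ of $x$. On a row, $\chi_m$ is a number of connected components, so $\chi_m\ge I$. For small $\ep$ and large $u$, the event $\{\sup_T|Z-uah|\le\ep u\}$ implies $\chi_m\ge2$ and $M_r\ge2$. By the Cameron--Martin formula and symmetry, this event has probability at least
$$
e^{-u^2\|ah\|_\H^2/2}\,\P\Big\{\sup_T|Z|\le\ep u\Big\}\ge\tfrac12e^{-\rho^2u^2/2}
$$
for large $u$.
\end{proof}

\begin{remark}
For white noise smoothed by a Gaussian kernel, $\la_4=3\la_2^2$ and $\rho_*^2=3/2$. For every $\ep>0$, a fixed $m$ then gives relative error $O(e^{-(1/4-\ep)u^2})$ in \eqref{Eq:formula}, at all resolutions.
\end{remark}

We finish with the classical functionals in the plane. Let $\chi_0$ be the number of sites, minus the number of lattice edges, plus the number of lattice squares, counting those whose vertices all lie in $A_u$. Let $M_0$ be the number of sites of $A_u$ that are higher than their axis neighbours in $S$.

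\begin{proposition}\label{Prop:classical}
Let $N=2$, let $X$ be centered and isotropic, and let $S=T\cap u^{-1}\Z^2$. There is $c>0$ such that, for large $u$,
$$
\E\{M_0\}\ge\E\{\chi_0\}\ge(1+cu^{-3})\,\P\Big\{\max_SX\ge u\Big\}.
$$
\end{proposition}
\begin{proof}
The top of each axis-connected component of $A_u$ is counted by $M_0$. In the plane, $\chi_0$ is the number of these components minus the number of holes. So $M_0\ge\chi_0$.

Call a lattice square \emph{crossed} if it meets $A_u$ in exactly two opposite vertices. We use the identity [Gray (1971)]
\begin{equation}\label{Eq:crossed}
\chi_0-\chi_1=\#\{\text{crossed squares}\}.
\end{equation}
To check it, allot to each square a quarter of each of its vertices and half of each of its edges. Suppose that $v$ vertices, $e$ edges and $f\in\{0,1\}$ faces of a square have all their vertices in $A_u$. The square contributes $v/4-e/2+f$ to $\chi_0$. By \eqref{Eq:windows}, it contributes $\one\{v>0\}-(2v-e)/2+v/4$ to $\chi_1$. The difference is $v-e+f-\one\{v>0\}$, which equals $1$ for a crossed square and $0$ otherwise.

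Write the values of $X$ at the corners of a square of side $\delta=1/u$ as
$$
\xi_0+\ep\xi_1+\ep'\xi_2+\ep\ep'\xi_3,\qquad\ep,\ep'=\pm1.
$$
The law of $X$ is invariant under reflection in the two axes of the square, so the $\xi_i$ are independent. Their variances are $1-O(\delta^2)$ for $\xi_0$, asymptotically $\la_2\delta^2/4$ for $\xi_1$ and $\xi_2$, and asymptotically $\la_4\delta^4/48$ for $\xi_3$. The square is crossed if
$$
|\xi_0-u|\le\delta^2/4,\qquad|\xi_1|\le\delta^2/4,\qquad|\xi_2|\le\delta^2/4,\qquad\xi_3\ge\delta^2.
$$
Because $\delta u=1$, these four events have probabilities bounded below by constant multiples of $\delta^2\phi(u)$, $\delta$, $\delta$ and $1$. The number of squares is of order $u^2$. By \eqref{Eq:crossed}, $\E\{\chi_0\}-\E\{\chi_1\}\ge c_1u^{-2}\phi(u)$ for some $c_1>0$.

By Theorem \ref{Thm:main}(ii), $\E\{\chi_1\}$ differs from $\P\{\max_SX\ge u\}$ by a super-exponentially small amount. Finally, $\P\{\max_SX\ge u\}\le|S|\Psi(u)\le Ku\phi(u)$, and the claim follows.
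\end{proof}

\end{document}
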